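\documentclass[letterpaper,12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{An Economical Proof for the Economical Business-Cycle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}\maketitle

This paper gives a simpler proof of the main result of Michaillat and Saez (2022). Their business-cycle model has a unique non-divergent solution under an interest-rate peg; the optimal peg closes the unemployment gap; and a wealth tax closes it when the zero lower bound binds. The original proof rests on two theorems of infinite-horizon optimal control and on the phase line of a costate equation. The proof here replaces them with one identity, which measures what a household gains by spending differently from its neighbours. The identity gives both existence and uniqueness. The results on efficiency, shocks, and policy then follow from one monotone equation and the sign of one derivative. Only elementary calculus is used. (JEL: C61, E24, E32, E52, E62)

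\end{titlepage}

\section{Introduction}

\paragraph{Limitations of the existing proof} Michaillat and Saez (2022) study an economy in which services are traded through a matching function and households value their relative wealth. They do not number their results. I take their main theorem to be the chain of claims in their sections 2--5: the model has a unique solution, where aggregate demand (AD) meets aggregate supply (AS); the effects of shocks can be signed; and monetary policy, supplemented at the zero lower bound (ZLB) by a wealth tax, should bring unemployment to its efficient level.

The solution is static, but the route to it is not. The authors form a Hamiltonian, invoke an infinite-horizon maximum principle and a sufficiency theorem (Acemoglu 2009, theorems 7.13 and 7.14), and study the resulting costate equation on a phase line. They themselves identify the Euler equation as the hardest part of their analysis.

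\paragraph{Attributes of this paper's proof} The proof below starts from a present value. Suppose that a household saves one more unit than its neighbours and never spends it. Its lead in wealth compounds at the after-tax real rate $\rho$. Each unit of the lead yields marginal utility $x'(0)$, discounted at rate $\delta$. To first order, the unit is therefore worth
\[
\gamma_0=\frac{x'(0)}{\delta-\rho}.
\]
Spending the unit should be worth the same, and this requirement determines market tightness. One integration by parts turns the idea into an exact identity, from which the requirement is seen to be both sufficient and necessary.

\paragraph{Relation to previous research} The model and the theorem belong to Michaillat and Saez (2022), and I know of no simpler earlier proof than theirs. The formula $\theta^*=1/(\kappa\epsilon)$ comes from Michaillat and Saez (2021a). I treat the planner as choosing tightness to maximize consumption, as Michaillat and Saez (2026) do in a related model; they call the interest rate that supports efficiency the full-employment rate of interest.

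The two devices in the proof are classical. Combining tangent-line bounds with an exact derivative is the idea behind Mangasarian (1966), and it is close to the direct method of Leitmann (1967). Testing a function against its own deviation from its mean goes back to du Bois-Reymond (1879). Among general treatments, Aseev and Veliov (2019) represent costates as present values, and Bosi, Desmarchelier, and Pham (2026) derive optimality conditions that they apply to wealth in the utility function. I use none of these results. What this paper adds is the observation that, in terms of relative wealth, the single constant $\gamma_0$ settles both directions of the household's problem along every path of tightness.

\paragraph{Meaning of uniqueness} The original analysis sets aside the paths on which the costate diverges, as does the discussion of determinacy in Michaillat and Saez (2021b). I do the same, and prove uniqueness among all remaining paths, stationary or not. If the original claim of global uniqueness is read as covering divergent paths too, it is false for some fiscal policies. Section~\ref{s:divergent} shows this with the same identity.

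\section{The Model}\label{s:model}

This section recalls the model, states the theorem, and proves its first part.

\subsection{Assumptions}

\paragraph{Matching} The labour force $l$, productivity $a$, separation rate $\lambda$, matching efficacy $\mu$, and recruiting cost $\kappa$ are positive, and $\eta\in(0,1)$. At tightness $\theta$, jobs are found at rate $f=\mu\theta^{1-\eta}$ and vacancies are filled at rate $q=f/\theta$. Labour flows are balanced at each date. The unemployment rate, employment, vacancies, output, and consumption are therefore functions of tightness:
\begin{equation}
u=\frac{\lambda}{\lambda+f},\quad n=(1-u)l,\quad v=\theta u l,\quad y=an,\quad c=a(n-\kappa v)=\frac{y}{1+\tau},
\label{e:matching}\end{equation}
where $\tau=\kappa\lambda/(q-\kappa\lambda)$ is the recruiting wedge. Consumption is positive exactly on $(0,\theta_\tau)$, where $q(\theta_\tau)=\kappa\lambda$. On that interval $u'<0$, $y'>0$, and $\tau'>0$. Both $y$ and $\tau$ vanish at $0$, and $\tau\to\infty$ at $\theta_\tau$.

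\paragraph{Prices and policy} Inflation is a constant $\pi$. A policy consists of a nominal interest rate $i\in[0,\delta+\pi)$ and a wealth tax rate $\tau_w\geq0$, where $\delta>0$ is the discount rate. The after-tax real return is $\rho=i-\pi-\tau_w<\delta$.

\paragraph{Households} Households start with the same real wealth. Each takes as given the paths of tightness, average real wealth $\bar w$, and the real lump-sum tax $T$. It chooses locally integrable consumption $\tilde c\geq0$ to maximize
\[
\int_0^\infty e^{-\delta t}\left[U(\tilde c)+x(w-\bar w)\right]dt,\qquad U(c)=\frac{\sigma}{\sigma-1}c^{(\sigma-1)/\sigma},
\]
subject to the budget and no-Ponzi constraints
\begin{equation}
\dot w=\rho w+y-(1+\tau)\tilde c-T,\qquad \liminf_{t\to\infty}e^{-\rho t}w(t)\geq0.
\label{e:budget}\end{equation}
Here $\sigma>1$, and $x:\mathbb R\to\mathbb R$ is concave and differentiable at $0$, with $x'(0)>0$. A utility integral that does not converge is read as an upper limit.

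\paragraph{Government debt} When the service market clears, $\dot{\bar w}=\rho\bar w-T$, so fiscal policy determines $\bar w$. The original paper imposes no-Ponzi and transversality conditions without writing them out. I use their standard forms: $\bar w$ satisfies the no-Ponzi constraint in \eqref{e:budget}, and $e^{-\delta t}\bar w(t)\to0$. Any bounded nonnegative debt path qualifies.

\paragraph{Solutions} Tightness paths are measurable and interior: over any bounded time interval, they stay in a compact subset of $(0,\theta_\tau)$. Paths that agree almost everywhere are identified. A path is an \emph{equilibrium} if the market-clearing plan $\tilde c=c(\theta(t))$, $w=\bar w$ is optimal for the household. Under that plan, the marginal utility of spending is
\begin{equation}
\gamma=\frac{U'(c)}{1+\tau}=\frac{1}{y^{1/\sigma}(1+\tau)^{1-1/\sigma}}.
\label{e:gamma}\end{equation}
This function of tightness coincides with the costate of the original paper. A \emph{solution} is an equilibrium along which $\gamma$ is bounded. Flow welfare is $U(c)+x(0)$.

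\subsection{Statement of the result}

\begin{theorem}[Michaillat and Saez 2022] The model has the following properties.
\begin{enumerate}
\item Under every policy, including a permanent ZLB, there is exactly one solution. Its tightness is constant and is the unique point at which AS equals AD:
\begin{equation}
\frac{f(\theta)}{\lambda+f(\theta)}\,al=\left[\frac{\delta-\rho}{x'(0)}\right]^\sigma[1+\tau(\theta)]^{1-\sigma}.
\label{e:adas}\end{equation}
\item Welfare is maximized at a unique tightness $\theta^*$, characterized by either of
\begin{equation}
\frac{\kappa}{1-\eta}\left[\eta\theta^*+\frac{\lambda}{q(\theta^*)}\right]=1,\qquad \theta^*=\frac{1}{\kappa\epsilon},
\label{e:efficient}\end{equation}
where $\epsilon=-d\ln v/d\ln u$ is the Beveridge elasticity. Both $\theta^*$ and $u^*=u(\theta^*)$ depend only on $\eta$, $\kappa$, $\lambda$, and $\mu$.
\item Unexpected permanent shocks have the effects in table~\ref{t:shocks}, at the ZLB and away from it.
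\item There is a number $i^*<\delta+\pi$ such that the solution is efficient if and only if $i-\tau_w=i^*$. Without a wealth tax, the optimal interest rate is $\max\{i^*,0\}$. If $i^*<0$, then $u>u^*$ at the ZLB, and the tax $\tau_w=-i^*$ restores $u=u^*$. Finally, $du/di=-du/d\tau_w>0$, and
\begin{equation}
i-\tau_w-i^*=\frac{u-u^*}{du/di}+O\big((i-\tau_w-i^*)^2\big).
\label{e:formula}\end{equation}
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\caption{Signs of the responses to shocks}\label{t:shocks}
\medskip
\begin{tabular}{lccccc}
\toprule
 & $\theta$ & $y$ & $n$ & $u$ & $u^*$\\
\midrule
Lower $\delta$ or higher $x'(0)$ & $-$ & $-$ & $-$ & $+$ & $0$\\
Lower $a$ & $+$ & $-$ & $+$ & $-$ & $0$\\
Lower $l$ & $+$ & $-$ & $-$ & $-$ & $0$\\
Lower $i$ or higher $\tau_w$ & $+$ & $+$ & $+$ & $-$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Solution of the model}\label{s:solution}

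\paragraph{Gain from deviating} Fix any tightness path, and let one household spend $y+\Delta$ while the others spend $y$. Income and lump-sum taxes cancel from its relative wealth $z=w-\bar w$, which satisfies $z(0)=0$ and
\begin{equation}
\dot z=\rho z-\Delta,\qquad\text{so}\qquad e^{-\rho t}z(t)=-\int_0^te^{-\rho s}\Delta(s)\,ds.
\label{e:z}\end{equation}
Concave functions lie below their tangents, so the household's flow gain can be written
\[
U\Big(c+\frac{\Delta}{1+\tau}\Big)-U(c)+x(z)-x(0)=\gamma\Delta+x'(0)z-R,\qquad R\geq0.
\]
With $\gamma_0=x'(0)/(\delta-\rho)$, equation~\eqref{e:z} gives $x'(0)z=-\gamma_0\Delta-\gamma_0(\dot z-\delta z)$. Since $e^{-\delta t}(\dot z-\delta z)$ is the derivative of $e^{-\delta t}z$, the discounted gain up to date $S$ is
\begin{equation}
G(S)=\int_0^Se^{-\delta t}\left[(\gamma-\gamma_0)\Delta-R\right]dt-\gamma_0e^{-\delta S}z(S).
\label{e:gain}\end{equation}
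The path is an equilibrium exactly when $\limsup_{S\to\infty}G(S)\leq0$ for every feasible deviation.

\paragraph{A path with $\gamma=\gamma_0$ is a solution} On such a path, \eqref{e:gain} gives $G(S)\leq\gamma_0e^{-\delta S}[\bar w(S)-w(S)]$. The no-Ponzi constraint implies $-w(S)\leq e^{\rho S}$ for large $S$. As $\rho<\delta$ and $e^{-\delta S}\bar w(S)\to0$, we get $\limsup G(S)\leq0$. The inequality is strict for every nonzero deviation, because $R>0$ wherever $\Delta\neq0$.

\paragraph{Every solution has $\gamma=\gamma_0$} Take an equilibrium and set $g(t)=e^{-(\delta-\rho)t}[\gamma(t)-\gamma_0]$. Fix a date $S_0>0$, and let $\bar g$ be the mean of $g$ on $[0,S_0]$. Consider the deviation
\[
\Delta(t)=\alpha e^{\rho t}[g(t)-\bar g]\quad\text{for }t\leq S_0,\qquad \Delta(t)=0\quad\text{for }t>S_0.
\]
By \eqref{e:z}, $z=0$ from $S_0$ on. For small $\alpha>0$ spending stays positive, so the deviation is feasible. On $[0,S_0]$, both $\Delta$ and $z$ are uniformly $O(\alpha)$, so the tangent error $R$ is uniformly $o(\alpha)$; afterwards $R=0$. Hence, for all $S\geq S_0$,
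\[
G(S)=G(S_0)=\alpha\int_0^{S_0}g\,(g-\bar g)\,dt+o(\alpha)=\alpha\int_0^{S_0}(g-\bar g)^2\,dt+o(\alpha).
\]
This gain cannot be positive, so $g$ is constant on $[0,S_0]$. As $S_0$ is arbitrary, $g$ is constant on $[0,\infty)$. In a solution $\gamma$ is bounded, so $g(t)\to0$ and the constant is $0$.

\paragraph{Output and tightness} By \eqref{e:gamma}, the condition $\gamma=\gamma_0$ reads
\begin{equation}
F(\theta)\equiv y(\theta)^{1/\sigma}[1+\tau(\theta)]^{1-1/\sigma}=\frac{\delta+\pi-(i-\tau_w)}{x'(0)}.
\label{e:master}\end{equation}
On $(0,\theta_\tau)$, the function $F$ is smooth, has $F'>0$, and runs from $0$ to $\infty$. The right-hand side is a positive constant, so exactly one tightness satisfies \eqref{e:master}. Raising \eqref{e:master} to the power $\sigma$ gives \eqref{e:adas}. This proves part~1.

\section{Inefficiency}\label{s:inefficiency}

Welfare is increasing in consumption, and \eqref{e:matching} gives $c=al(f-\kappa\lambda\theta)/(\lambda+f)$. Using $f'=(1-\eta)q$ and $\theta q=f$, we obtain
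\begin{equation}
c'(\theta)=\frac{al\lambda}{(\lambda+f)^2}\left[(1-\eta)q-\kappa(\lambda+\eta f)\right].
\label{e:slope}\end{equation}
The bracket falls strictly from $+\infty$ at $\theta=0$ to $-\eta\kappa(\lambda+f)<0$ at $\theta_\tau$. It therefore has one zero, $\theta^*$. Welfare rises strictly before $\theta^*$ and falls strictly after it.

Setting the bracket to zero gives the first formula in \eqref{e:efficient}. Like the function $u(\theta)$, that formula involves only $\eta$, $\kappa$, $\lambda$, and $\mu$. For the second formula, $dv/du=-\epsilon\theta l$ and $c=a[(1-u)l-\kappa v]$ give $dc/du=al(\kappa\epsilon\theta-1)$, which vanishes exactly when $c'(\theta)$ does. This proves part~2.

\section{Business cycles}\label{s:cycles}

Equation~\eqref{e:master} contains no state variable, so after an unexpected permanent shock, tightness moves at once to the new root. By part~2, no shock in table~\ref{t:shocks} affects $u^*$.

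\paragraph{Demand and policy shocks} A lower $\delta$ or a higher $x'(0)$ reduces the right-hand side of \eqref{e:master} and leaves $F$ unchanged. Tightness falls, so $y$ and $n$ fall and $u$ rises. A lower $i$ or a higher $\tau_w$ does the reverse.

\paragraph{Supply shocks} A lower $a$ or $l$ reduces $F$ at every tightness and leaves the right-hand side unchanged. Tightness rises, so $u$ falls and $\tau$ rises; then \eqref{e:master} forces $y$ to fall. If $a$ has fallen, $n=(1-u)l$ rises. If $l$ has fallen, $n=y/a$ falls. No step depends on whether $i=0$. This proves part~3.

\section{Monetary policy}\label{s:monetary}

\paragraph{Efficient interest rate} Policy enters \eqref{e:master} only through $j=i-\tau_w$. Because $F'>0$, tightness is a smooth function of $j\in(-\infty,\delta+\pi)$ with negative derivative. Hence $du/di=-du/d\tau_w=du/dj>0$. Tightness equals $\theta^*$ exactly when $j$ equals
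\[
i^*=\delta+\pi-x'(0)F(\theta^*)<\delta+\pi.
\]

\paragraph{ZLB and wealth tax} By section~\ref{s:inefficiency}, welfare rises strictly with $j$ below $i^*$ and falls strictly above it. When $\tau_w=0$, the best nonnegative rate is therefore $\max\{i^*,0\}$. If $i^*<0$, the ZLB leaves $j=0>i^*$ and so $u>u^*$. The tax $\tau_w=-i^*$ then brings $j$ to $i^*$.

\paragraph{Sufficient-statistic formula} Taylor's theorem gives $u-u^*=(du/dj)(j-i^*)+O((j-i^*)^2)$, whether the derivative is taken at $j$ or at $i^*$. Dividing by $du/dj$, which is continuous and positive, yields \eqref{e:formula}. With $\tau_w=0$, this is the original formula for $i-i^*$. With $i$ fixed and $\tau_w^*=i-i^*$, it is the original formula for $\tau_w^*-\tau_w$. This proves part~4 and the theorem. \qed

\section{Conclusion}

I close by comparing the two proofs and by explaining why the theorem must set divergent paths aside.

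\subsection{Comparison with the original proof}

\paragraph{Households} Identity~\eqref{e:gain} takes the place of the Hamiltonian, the maximum principle, the sufficiency theorem, the costate equation, and its phase line. No multiplier has to be shown to exist, since $\gamma_0$ is an explicit number. The argument also asks less of the model: tightness need not be continuous in time, and $x$ need not be strictly concave or differentiable away from $0$.

\paragraph{Efficiency} The original proof solves the Beveridge curve for vacancies, takes a first-order condition, computes the Beveridge elasticity, and converts the result back to tightness. Equation~\eqref{e:slope} reaches the same formula in one step. It also shows that welfare is single-peaked. That property is needed to conclude that a constrained central bank should choose $i=0$, and a first-order condition alone does not give it.

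\paragraph{What is unchanged} The monotonicity of $F$ is the crossing of the AD and AS curves in algebraic form. The closing Taylor expansion is the original authors'.

\subsection{Divergent paths}\label{s:divergent}

The proof of the theorem does not use this subsection. Section~\ref{s:solution} shows that in any equilibrium $g$ equals a constant $K$, so
\[
\gamma(t)=\gamma_0+Ke^{(\delta-\rho)t}.
\]
Since $\gamma>0$, we must have $K\geq0$. Each $K>0$ defines an interior path through $F(\theta(t))=1/\gamma(t)$, along which output tends to zero. Whether that path is an equilibrium depends on fiscal policy.

\paragraph{When divergent equilibria exist} Suppose that $e^{-\rho t}\bar w(t)\to0$, as with zero debt, or with constant debt and $\rho>0$. Equations~\eqref{e:z} and~\eqref{e:gain} give
\[
G(S)\leq-Ke^{-\rho S}z(S)-\gamma_0e^{-\delta S}z(S).
\]
By the no-Ponzi constraint, each term on the right has a nonpositive upper limit. So every $K>0$ gives an equilibrium, and no proof could establish uniqueness among all paths. Uniqueness of the household's optimum does not exclude these equilibria, because the household faces a different income path in each of them.

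\paragraph{When they do not} Suppose instead that $\rho\leq0$ and $\inf_t\bar w(t)>0$, as at the ZLB with nonnegative inflation and constant positive real debt. Let $\Delta=\alpha e^{\rho t}$ on $[0,1]$ and $\Delta=0$ afterwards. Then $|z|\leq\alpha$ at all dates. For small $\alpha>0$, wealth stays positive and $R$ is uniformly $o(\alpha)$, so \eqref{e:gain} gives $\lim_{S\to\infty}G(S)=\alpha K+o(\alpha)$. This rules out $K>0$. In this case the solution is the only equilibrium, with no boundedness requirement.

\begin{thebibliography}{99}

\bibitem{A09} Acemoglu, D. (2009). \emph{Introduction to Modern Economic Growth}. Princeton University Press.

\bibitem{AV19} Aseev, S. M., and V. M. Veliov (2019). Another view of the maximum principle for infinite-horizon optimal control problems in economics. ORCOS Research Report 2019-05, Vienna University of Technology.

\bibitem{BDP26} Bosi, S., D. Desmarchelier, and N.-S. Pham (2026). A note on first-order and transversality conditions in infinite-horizon continuous-time optimal control models. arXiv:2603.26256.

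\bibitem{D79} du Bois-Reymond, P. (1879). Erl\"auterungen zu den Anfangsgr\"unden der Variationsrechnung. \emph{Mathematische Annalen} 15, 283--314.

\bibitem{L67} Leitmann, G. (1967). A note on absolute extrema of certain integrals. \emph{International Journal of Non-Linear Mechanics} 2, 55--59.

\bibitem{M66} Mangasarian, O. L. (1966). Sufficient conditions for the optimal control of nonlinear systems. \emph{SIAM Journal on Control} 4, 139--152.

\bibitem{MS21a} Michaillat, P., and E. Saez (2021a). Beveridgean unemployment gap. \emph{Journal of Public Economics Plus} 2, 100009. arXiv:1911.05271.

\bibitem{MS21b} Michaillat, P., and E. Saez (2021b). Resolving New Keynesian anomalies with wealth in the utility function. \emph{Review of Economics and Statistics} 103, 197--215. arXiv:1905.13645.

\bibitem{MS22} Michaillat, P., and E. Saez (2022). An economical business-cycle model. \emph{Oxford Economic Papers} 74, 382--411. arXiv:1912.07163.

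\bibitem{MS26} Michaillat, P., and E. Saez (2026). Beveridgean Phillips curve. arXiv:2401.12475, version of September 2026.

\end{thebibliography}

\end{document}
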